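\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:flat}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hW}{\widehat W}
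\newcommand{\rT}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Closed para-Sasaki-Einstein 5-manifolds]{Closed para-Sasaki-Einstein 5-manifolds\\ and their twistor distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a para-K\"ahler-Einstein 4-manifold with non-zero scalar curvature lies a 5-dimensional para-Sasaki-Einstein manifold, on which the twistor distribution has growth $(2,3,5)$. Locally this geometry depends on arbitrary functions. We find all closed manifolds that carry it: they are the unit tangent bundles of closed oriented hyperbolic 3-manifolds. We do not assume completeness, homogeneity, analyticity or hyperbolicity of the Reeb flow. In particular, the Cartan quartic of a closed example always has two complex conjugate double roots. The main step concerns the flat model. We prove that no closed manifold is locally modelled on $\SL_3(\RR)/\SL_2(\RR)$, which removes the completeness assumption from a theorem of Benoist.
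\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

This article determines the closed 5-manifolds that carry the geometry produced from \emph{para-K\"ahler-Einstein} (pKE) metrics by the twistor construction of rank 2 distributions.

We start from the work of Bor, Makhmali and Nurowski \cite{BMN}. Let $M$ be a pKE 4-manifold with non-zero scalar curvature, and let $\mathcal Q\to M$ be the bundle of area forms on one of its two null foliations. They showed that the twistor distribution of \cite{AN} defines a $(2,3,5)$-distribution on $\mathcal Q$, that its Cartan quartic is a multiple of the anti-self-dual Weyl curvature of $M$, and that $\mathcal Q$ is para-Sasaki-Einstein. They also showed that the local theory is large. Analytic examples depend on two functions of three variables, and there are explicit examples of each special real Petrov type.

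It is natural to ask which of these geometries exist on closed manifolds. The manifold $M$ is never closed, because its symplectic form is a multiple of the curvature of a real line bundle and is therefore exact. There is no such obstruction in dimension five, where the Reeb flow need not have a global quotient. The Riemannian analogue suggests that there could be many examples, since $\mathbb S^2\times\mathbb S^3$ alone has infinitely many Sasaki-Einstein metrics \cite{GMSW,BG}.

The geometry of $\mathcal Q$ is encoded in a contact form $\lambda$ and two tautological area forms $\nu^\pm$, which satisfy
\[\exd\nu^\pm=\pm3\lambda\wedge\nu^\pm .\]
We call such a triple on a 5-manifold a \emph{unimodular para-Sasaki-Einstein structure}, see Definition \ref{def:pse}. The forms $\nu^\pm$ are what makes the twistor distribution globally defined. Our main result is the following classification.

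\begin{thmA}
Every closed unimodular para-Sasaki-Einstein 5-manifold is isomorphic to the unit tangent bundle of a closed oriented hyperbolic 3-manifold, with its standard structure. The 3-manifold is unique up to orientation-preserving isometry.
\end{thmA}

Thus exactly one local geometry occurs on closed manifolds. Its Petrov type is complex $D$, so it is not one of the real types constructed in \cite{BMN}. We also deduce that a closed para-Sasaki-Einstein 5-manifold, unimodular or not, has infinite fundamental group.

The hardest case is that of vanishing Cartan quartic. The model is then $\SL_3(\RR)/\SL_2(\RR)$, which lies over the dancing metric of \cite{BLN}. Benoist \cite{Benoist} proved that no discrete subgroup of $\SL_3(\RR)$ acts properly and cocompactly on this space. That does not exclude closed manifolds which are only \emph{locally} modelled on it, since the isotropy group is non-compact and such a manifold could be incomplete. The non-existence results of \cite{BL,LMZ} do not need completeness, but they do not cover this space. As far as we know the question has remained open, and we settle it.

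\begin{thmB}
No closed manifold is locally modelled on $\SL_3(\RR)/\SL_2(\RR)$.
\end{thmB}

The closest earlier result to Theorem \ref{thm:main} is the classification of contact Anosov flows with smooth stable and unstable distributions, due to Benoist, Foulon and Labourie \cite{BFL}. Our Reeb flows also preserve a smooth Legendrian splitting. However, the Einstein condition only says that they expand \emph{area} on one summand, and a direction inside that summand could be neutral or contracted. We do not use the theorem of \cite{BFL}.

In \S\ref{sec:pse} we recall the structure equations and describe two homogeneous models. In \S\ref{sec:curv} we show that a closed example is either flat or a unit tangent bundle. The vanishing of invariant tensors with non-zero Lyapunov exponent, and the use of Stokes' theorem for invariant line bundles, are ideas from the theory of Anosov flows \cite{Kanai,FK,BFL}. Theorem \ref{thm:flat} is proved in \S\ref{sec:flat}. The proof begins with a leafwise version of Carri\`ere's convexity argument \cite{Carriere}. It then shows that an incomplete leaf of one foliation produces disjoint infinite rays in the leaves of the other, and that there is no room for such rays in a closed manifold. The idea of playing a radial flow against finite volume goes back to the study of closed affine manifolds in \cite{Fried,FGH}. In \S\ref{sec:end} we complete the classification and draw its consequences.

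\subsection*{Conventions}
Manifolds are smooth and connected, and \emph{closed} means compact without boundary. Repeated indices are summed over $1,2$. A manifold $Q$ is \emph{locally modelled} on $G/H$ if its universal cover has a local diffeomorphism $\dev\colon\tQ\to G/H$ that is equivariant for a homomorphism $\pi_1(Q)\to G$. The terms \emph{null set} and \emph{almost every} refer to the contact volume, or to Lebesgue measure in a chart.

\section{Unimodular para-Sasaki-Einstein structures}\label{sec:pse}

In \S\ref{sec:streq} we describe the geometry of $\mathcal Q$ without referring to a base manifold. In \S\ref{sec:typeD} we collect the facts about Petrov type $D$ that we need, and in \S\ref{sec:models} we give the two relevant models.

\subsection{Structure equations}\label{sec:streq}

\begin{definition}\label{def:pse}
A \emph{unimodular para-Sasaki-Einstein structure} on a 5-manifold $Q$ consists of a 1-form $\lambda$ and 2-forms $\nu^+,\nu^-$ with
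\begin{equation}\label{eq:def}
\exd\nu^+=3\lambda\wedge\nu^+,\qquad \exd\nu^-=-3\lambda\wedge\nu^-,
\end{equation}
such that near each point there is a coframe $(\lambda,\alpha^1,\alpha^2,\beta_1,\beta_2)$ in which
\[\exd\lambda=\alpha^i\wedge\beta_i,\qquad \nu^+=\alpha^1\wedge\alpha^2,\qquad \nu^-=\beta_1\wedge\beta_2 .\]
\end{definition}

These coframes form a principal $\SL_2(\RR)$-bundle $\cP\to Q$. Let $\xi$ be the Reeb field of $\lambda$ and $\varphi_t$ its flow, and put
\[H^+=\Ker\{\lambda,\beta_1,\beta_2\},\qquad H^-=\Ker\{\lambda,\alpha^1,\alpha^2\}.\]
The form $\exd\lambda$ makes $H^-$ dual to $H^+$, and $\nu^\pm$ is an area form on $H^\pm$. The flow preserves the contact volume, and \eqref{eq:def} gives
\begin{equation}\label{eq:area}
\varphi_t^*\nu^\pm=e^{\pm3t}\nu^\pm .
\end{equation}
The \emph{twistor distribution} is $\cD=\Ker\{\lambda,\ \alpha^1+\beta_2,\ \alpha^2-\beta_1\}$. It does not depend on the choice of coframe.

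\begin{proposition}\label{prop:streq}
The bundles $H^\pm$ are integrable and invariant under $\varphi_t$. The local leaf spaces of $\xi$ are pKE, and $Q$ is locally isomorphic to the bundle $\mathcal Q$ over them. There is a unique $\mathfrak{gl}_2(\RR)$-valued 1-form $\Gamma$ on $\cP$ such that $\tr\Gamma=-3\lambda$ and
\begin{equation}\label{eq:streq}
\begin{gathered}
\exd\alpha^i=-\Gamma^i_{~j}\wedge\alpha^j,\qquad \exd\beta_j=\Gamma^i_{~j}\wedge\beta_i,\\
\exd\Gamma^i_{~j}+\Gamma^i_{~k}\wedge\Gamma^k_{~j}=-\alpha^i\wedge\beta_j-\delta^i_j\,\alpha^k\wedge\beta_k+W^{il}_{jk}\,\alpha^k\wedge\beta_l ,
\end{gathered}
\end{equation}
where $W$ is trace-free and symmetric in each pair of indices.
\end{proposition}

\begin{proof}
By \eqref{eq:def} the kernels $H^\mp\oplus\RR\xi$ of $\nu^\pm$ are integrable. Since $H^\pm$ are isotropic for $\exd\lambda$, they are integrable too, and they are preserved by $\xi$. Hence a local leaf space $M$ of $\xi$ is para-K\"ahler, with symplectic form $\exd\lambda$.

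By \eqref{eq:area}, the map $x\mapsto\nu^+_x$ identifies $Q$ locally with $\mathcal Q$, and $\cP$ with the bundle of adapted null coframes of $M$. The Levi-Civita connection is the unique solution $\Gamma$ of the first line of \eqref{eq:streq}. It gives $\exd\nu^\pm=\mp\tr\Gamma\wedge\nu^\pm$, so $\tr\Gamma=-3\lambda$. The Ricci form $\exd\tr\Gamma$ therefore equals $-3\,\exd\lambda$, and $M$ is Einstein. The second line of \eqref{eq:streq} is the pKE structure equation of \cite[\S3.1]{BMN}, with $\Psi'_2=1$ and $\beta_i=\bar\alpha^i$ in the notation used there.
\end{proof}

Conversely, the bundle $\mathcal Q$ over any pKE metric with non-zero scalar curvature has such a structure, once the metric is scaled by a constant so that $\Psi'_2=1$.

The tensor $W$ is the anti-self-dual Weyl curvature of $M$. Using $\nu^\pm$ we can regard it as a binary quartic on $H^+$ or on $H^-$. The form $\Gamma$ defines a connection $\nabla$ on $H^+$ and the dual connection on $H^-$. Equations \eqref{eq:streq} and their exterior derivatives give the following.
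\begin{enumerate}
\item[(a)] The flow preserves $\nabla$ and the tensor $W$. Parallel transport along its orbits is $\exd\varphi_t$, so $\nabla_\xi W=0$.
\item[(b)] On each leaf of $H^\pm$, the connection is flat and torsion-free, and it preserves $\nu^\pm$.
\item[(c)] On each leaf of $H^\pm$, the covariant derivative of the quartic $W$ is a totally symmetric tensor. This is the Bianchi identity.
\end{enumerate}

\subsection{Petrov type $D$}\label{sec:typeD}

The formula $\hW(A)^i_{~j}=W^{il}_{jk}A^k_{~l}$ defines a trace-free endomorphism of $\mathfrak{sl}(H^+)$, which is self-adjoint for the trace form. The tensor $W$ has \emph{type $D$} if
\[\hW=\Psi\,(\Id-3\Pi),\qquad \Psi\neq0,\]
where $\Pi$ is the orthogonal projection onto a non-null line $\RR A$. Equivalently, the quartic is $\pm q^2$ for a non-degenerate quadratic form $q$. The null lines of $q$ are the eigenlines of $A$, called the \emph{principal lines}, and the type is \emph{real} or \emph{complex} according to whether they are real. In the real case, in a frame along the principal lines, the only non-zero components up to symmetry are
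\begin{equation}\label{eq:typeD}
W^{12}_{12}=-W^{11}_{11}=-W^{22}_{22}=\Psi .
\end{equation}

Let $\cC^r$ be the set of quartics $\pm q^2$, where $q$ is zero or has real roots. Let $\cC^c$ be the set of quartics of complex type $D$ with $\Psi=1$. These two sets are closed and disjoint. An element of $\cC^r$ has real type $D$ exactly when $\tr\hW^2\ne0$, and in that case $\tr\hW^2=6\Psi^2$.

\begin{lemma}\label{lem:parallel}
If $\nabla W=0$ on an open set, then at each point of this set either $W=0$, or $W$ has type $D$ with $\Psi=1$.
\end{lemma}

\begin{proof}
All curvature operators annihilate $W$. By \eqref{eq:streq} they include the image of $\hW-\Id$. The stabilizer of a non-zero quartic in $\mathfrak{sl}_2(\RR)$ has dimension at most one. So if $W\neq0$, the self-adjoint operator $\hW-\Id$ has rank at most one and trace $-3$. It is then $-3\Pi$, with $\Pi$ the projection onto a non-null line.
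\end{proof}

\subsection{Two homogeneous models}\label{sec:models}

\subsubsection{The flat model}
If $W=0$, then \eqref{eq:streq} is the Maurer-Cartan equation for the $\mathfrak{sl}_3(\RR)$-valued form
\[\begin{pmatrix}\Gamma+\lambda\,\Id&\alpha\\ \beta&\lambda\end{pmatrix}.\]
Hence $Q$ is locally modelled on
\begin{equation}\label{eq:X}
X=\SL_3(\RR)/\SL_2(\RR)=\{(v,p)\in\RR^3\times\RR^{3*}\ :\ p(v)=1\}.
\end{equation}
On $X$ one has $\lambda=p(\exd v)$ and $\varphi_t(v,p)=(e^tv,e^{-t}p)$. The leaves of $H^+$ are the affine planes on which $p$ is constant, with area form $\det(v,\cdot,\cdot)$. The leaves of $H^-$ are the affine planes on which $v$ is constant, with area form $\det(p,\cdot,\cdot)$.

\subsubsection{Unit tangent bundles}
Write the Maurer-Cartan form of $\PSL_2(\CC)$ as
\begin{equation}\label{eq:Omega}
\Omega=\tfrac12\begin{pmatrix}-\zeta&\sqrt3\,z\\ \sqrt3\,w&\zeta\end{pmatrix},
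\end{equation}
so that
\begin{equation}\label{eq:MC}
\exd z=\zeta\wedge z,\qquad \exd w=-\zeta\wedge w,\qquad \exd\zeta=\tfrac32\,z\wedge w .
\end{equation}
Put $\lambda=\frac23\operatorname{Re}\zeta$, $z=\alpha^1+i\alpha^2$ and $w=\beta_1-i\beta_2$. The forms $\lambda,\nu^+,\nu^-$ descend to $\PSL_2(\CC)/\SO_2=\rT^1\HH^3$ and satisfy Definition \ref{def:pse}. They are left-invariant, so they descend further to the unit tangent bundle of every oriented hyperbolic 3-manifold. We call this the \emph{standard structure}.

Its Reeb flow is the geodesic flow at constant speed, and $H^\pm$ are tangent to the horospherical foliations. The trace-free part of the curvature takes values in $\mathfrak{so}_2$, so $W$ has complex type $D$. The underlying pKE manifold is the space of oriented geodesics of $\HH^3$, see \cite{AGK}.

\section{The curvature of a closed structure}\label{sec:curv}

In this section $Q$ is a closed unimodular para-Sasaki-Einstein 5-manifold. In \S\ref{sec:lyap} we use the Reeb flow to restrict the Petrov type. In \S\ref{sec:real} we exclude real type $D$, and in \S\ref{sec:complex} we integrate the structure equations for complex type $D$.

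\subsection{Lyapunov exponents}\label{sec:lyap}

\begin{proposition}\label{prop:tri}
One of the following holds.
\begin{enumerate}
\item $W$ vanishes identically.
\item $W\in\cC^r$ everywhere, and $W$ has real type $D$ at some point.
\item $W\in\cC^c$ everywhere, and $\nabla W=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Oseledets' theorem \cite{Oseledets}, at almost every point $H^+$ has a basis $e_1,e_2$ with two-sided Lyapunov exponents $\chi_1\geq\chi_2$, whose dual basis in $H^-$ has exponents $-\chi_1,-\chi_2$. By \eqref{eq:area} we have $\chi_1+\chi_2=3$.

A continuous invariant tensor is bounded. It therefore vanishes on any list of basis vectors whose exponents have non-zero sum, as one sees by letting $t\to\infty$ or $t\to-\infty$. If $\chi_1=\chi_2$, every component of $\nabla W$ along $H^+\oplus H^-$ has exponent $\pm\frac32$, so $\nabla W=0$ at the point. If $\chi_1>\chi_2$, then $W^{il}_{jk}=0$ unless $\{i,l\}=\{j,k\}$. In that case $W$ is zero or has the form \eqref{eq:typeD}.

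Thus, at almost every point of the open set $U=\{\nabla W\neq0\}$, the tensor $W$ is zero or of real type $D$. On the interior of $Q\setminus U$ we can apply Lemma \ref{lem:parallel}. Together these show that, on a dense subset of $Q$, the tensor $W$ is zero, of real type $D$, or in $\cC^c$.

Since $\cC^r$ and $\cC^c$ are closed and disjoint, either $W\in\cC^c$ everywhere or $W\in\cC^r$ everywhere. In the first case $U$ is empty, which is (3). In the second case either (2) holds, or $W$ vanishes on a dense set.
\end{proof}

\subsection{Real type $D$}\label{sec:real}

\begin{lemma}\label{lem:affine}
Suppose that $W$ has real type $D$ on an open set. Then the principal lines in $H^+$ and in $H^-$ are tangent to geodesics, and $|\Psi|^{-1/3}$ is an affine function along each of these geodesics. If $\Psi$ is constant, the principal lines are parallel.
\end{lemma}

\begin{proof}
We work in a leaf of $H^+$, the case of $H^-$ being the same. Choose a frame $e_1,e_2$ along the principal lines with $\nu^+(e_1,e_2)=1$, and write $\nabla e_1\equiv\kappa\,e_2$ modulo $e_1$. The only non-zero component of the quartic is $W_{1122}=-\Psi$. For $e$ tangent to the leaf,
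\[(\nabla_eW)_{1111}=0,\qquad (\nabla_eW)_{1112}=3\kappa(e)\Psi,\qquad (\nabla_eW)_{1122}=-e(\Psi).\]
Put $J=\kappa(e_2)$. The symmetry (c) gives
\begin{equation}\label{eq:GS}
\kappa(e_1)=0,\qquad e_1(\Psi)=-3J\Psi .
\end{equation}
So $e_1$ is tangent to geodesics, and we may scale the frame so that $\nabla_{e_1}e_1=0$. The $e_2$-component of the flatness condition $R(e_1,e_2)e_1=0$ is then $e_1(J)+J^2=0$. For $y=|\Psi|^{-1/3}$ we obtain $e_1(y)=Jy$ and $e_1(e_1(y))=0$. The same argument applies to $e_2$.

If $\Psi$ is constant, \eqref{eq:GS} gives $\kappa=0$ on the leaf. The principal lines are then parallel along $H^+$, and likewise along $H^-$. They are parallel along $\xi$ by (a).
\end{proof}

\begin{proposition}\label{prop:noD}
Case (2) of Proposition \ref{prop:tri} does not occur.
\end{proposition}

\begin{proof}
Suppose it does, and let $K$ be the set on which $\tr\hW^2$ attains its maximum. Near $K$ the type is real $D$, and $|\Psi|^{-1/3}$ has a minimum along $K$. An affine function with an interior minimum is constant. By Lemma \ref{lem:affine}, the principal geodesics through a point of $K$ therefore stay in $K$ for a short time.

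The two families of principal geodesics are transverse in each leaf. So $K$ meets each leaf of $H^\pm$ in an open and closed subset. Since $H^+\oplus H^-$ is a contact distribution, Chow's theorem gives $K=Q$. Hence $\Psi$ is constant and the principal lines are parallel.

After passing to a double cover if necessary, $H^+$ splits into two parallel line bundles. In a frame along them $\Gamma^1_{~2}=\Gamma^2_{~1}=0$. Equations \eqref{eq:streq} and \eqref{eq:typeD} then give $\Psi=1$ and $\exd\Gamma^1_{~1}=-3\omega_1$, where
\[\omega_1=\alpha^1\wedge\beta_1,\qquad \omega_2=\alpha^2\wedge\beta_2,\qquad \exd\lambda=\omega_1+\omega_2 .\]
The curvature of a real line bundle is exact, so $\omega_1=\exd\gamma$ for a 1-form $\gamma$ on $Q$. Applying Stokes' theorem twice,
\begin{align*}
\int_Q\lambda\wedge\omega_1\wedge\omega_2&=\int_Q\lambda\wedge\exd\gamma\wedge\exd\lambda=\int_Q\gamma\wedge\exd\lambda\wedge\exd\lambda\\
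&=2\int_Q\gamma\wedge\exd\lambda\wedge\exd\gamma=2\int_Q\lambda\wedge\omega_1\wedge\omega_1=0 .
\end{align*}
This is impossible, because $\lambda\wedge\omega_1\wedge\omega_2$ is a volume form.
\end{proof}

\subsection{Complex type $D$}\label{sec:complex}

\begin{proposition}\label{prop:hyp}
In case (3) of Proposition \ref{prop:tri}, $Q$ is isomorphic to the unit tangent bundle of a closed oriented hyperbolic 3-manifold. This 3-manifold is unique up to orientation-preserving isometry.
\end{proposition}

\begin{proof}
The principal lines define a parallel conformal structure on $H^+$. Let $\cP_0\subset\cP$ be the $\SO_2$-bundle of conformal frames, which is a closed 6-manifold. On $\cP_0$ we have
\[\Gamma=-\tfrac32\lambda\,\Id+\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}\]
for a 1-form $\rho$. Put $z=\alpha^1+i\alpha^2$, $w=\beta_1-i\beta_2$ and $\zeta=\frac32\lambda-i\rho$.

The first line of \eqref{eq:streq} becomes $\exd z=\zeta\wedge z$ and $\exd w=-\zeta\wedge w$. Differentiating gives $\exd\zeta=f\,z\wedge w$ for a complex function $f$. Since $\exd\lambda=\operatorname{Re}(z\wedge w)$, we have $f=\frac32$. So \eqref{eq:MC} holds, and \eqref{eq:Omega} is an $\mathfrak{sl}_2(\CC)$-valued coframe that satisfies the Maurer-Cartan equation.

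As $\cP_0$ is closed, it is the quotient of $\SL_2(\CC)$ by a cocompact lattice. The action of $\SO_2$ is generated by $\operatorname{diag}(\frac i2,-\frac i2)$ and has period $2\pi$, so the lattice contains $-\Id$. Hence $\cP_0=\Lambda\backslash\PSL_2(\CC)$ and $Q=\Lambda\backslash\rT^1\HH^3$, with the standard structure. The group $\Lambda$ is torsion-free, because $\SO_2$ acts freely.

Finally, $\cP_0$ and $\Omega$ are determined by $(\lambda,\nu^+,\nu^-)$. So $\Lambda$ is determined up to conjugation in $\PSL_2(\CC)$.
\end{proof}

\section{Manifolds locally modelled on $\SL_3(\RR)/\SL_2(\RR)$}\label{sec:flat}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:flat}
No closed manifold is locally modelled on $\SL_3(\RR)/\SL_2(\RR)$.
\end{theorem}

We show that such a manifold would be complete. In \S\ref{sec:leaves} we determine the shape of the leaves of $H^\pm$. In \S\ref{sec:rays} we attach a ray in a leaf of $H^+$ to each boundary line of a leaf of $H^-$. In \S\ref{sec:null} we show that these rays fill a set whose closure is null, and in \S\ref{sec:complete} that they do not exist.

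Throughout, $Q$ is a closed manifold locally modelled on the space $X$ of \eqref{eq:X}, and we write $\dev=(v,p)$. The invariant structures of $X$ pass to $\tQ$ and $Q$. At a point of $\tQ$ we identify $H^+$ with $\Ker p\subset\RR^3$, and $H^-$ with the annihilator of $v$ in $\RR^{3*}$. The invariant volume is $\vol=\exd^3p\wedge\nu^+$.

Geodesics in the leaves are lifts of straight lines, and $\exp$ denotes their exponential map. Its domain is open. The involution $(v,p)\mapsto(p,v)$ exchanges $H^+$ and $H^-$ and reverses the flow, so each statement below has a \emph{dual} statement.

Fix a Riemannian metric on $Q$ whose restrictions to $H^+$ and $H^-$ are dual to each other and have area forms $\nu^+$ and $\nu^-$. By compactness there is $r\in(0,1]$ such that every vector in $H^\pm$ of norm at most $r$ lies in the domain of $\exp$ and gives a geodesic segment of length at most $1$.

\subsection{The shape of the leaves}\label{sec:leaves}

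The following argument is due to Carri\`ere \cite{Carriere} in the case of closed affine manifolds.

\begin{lemma}\label{lem:convex}
The developing map sends each leaf of $H^\pm$ in $\tQ$ diffeomorphically onto a plane, an open half-plane, or an open strip between two parallel lines.
\end{lemma}

\begin{proof}
Let $L$ be a leaf. It is complete for the Riemannian metric. For $y\in L$, the exponential of the disc of radius $r$ develops onto an ellipse $E_y$ of area $\pi r^2$, centred at $\dev y$.

Suppose that a geodesic in $L$ develops onto a segment $[z_0,z)$ and does not extend to $z$. Let $y_k$ be points on it with $\dev y_k\to z$. Then $y_k$ leaves every compact subset of $L$, and $z\notin E_{y_k}$. Since the area is fixed, the lengths of the major axes of $E_{y_k}$ tend to infinity.

Fix $x\in L$, and view the domain $O$ of $\exp_x$ as an open subset of the affine plane that is star-shaped about $\dev x$. Suppose that $O$ is not convex. By shrinking a suitable triangle towards $\dev x$, we find a triangle $T$ with vertex $\dev x$ and the following properties. The two closed sides at this vertex lie in $O$. So does the complement in $T$ of the third side. Some point $z$ of the third side does not lie in $O$.

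Choose $y_k$ as above, on the geodesic from $x$ towards $z$. One of the two major half-axes of $E_{y_k}$ does not approach the line containing the third side. For large $k$ it is longer than the diameter of $T$, so it leaves $T$ through one of the other two sides. Up to that point it lies in $O$. Hence $y_k$ is within distance $1$ of the lift of these two sides, which is compact. This is a contradiction, so $O$ is convex.

If $y$ lies in the closure of $\exp_x(O)$, then convexity shows that the segment from $\dev x$ to $\dev y$ lifts to a geodesic from $x$ to $y$. So $\exp_x(O)=L$, and $\dev$ identifies $L$ with $O$.

If $O$ has a boundary point $z$, the major axes of the ellipses $E_{y_k}\subset O$ accumulate on a full line. A convex open subset of the plane whose closure contains a line is a plane, a half-plane or a strip.
\end{proof}

\subsection{Boundary vectors and their rays}\label{sec:rays}

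Let $x\in\tQ$ lie over $(v,p)$. Each boundary line of the $H^-$-leaf through $x$ has the form
\[\{p+a\ :\ a\in H^-_x,\ a(\eta)=-1\}\]
for a unique non-zero $\eta\in H^+_x$. We call $\eta$ a \emph{boundary vector} at $x$. With $b=v+\eta$, the boundary line is $\{p':p'(v)=1,\ p'(b)=0\}$. Boundary vectors have the following properties.
\begin{enumerate}
\item[(B1)] They satisfy $|\eta|\le1/r$, since the leaf contains the disc of radius $r$.
\item[(B2)] There are at most two at each point. If there are two, they point in opposite directions. This follows from Lemma \ref{lem:convex}.
\item[(B3)] If the $H^-$-leaf through $x$ is complete and $x_k\to x$, then any boundary vectors at $x_k$ tend to zero. This holds because the domain of $\exp$ is open.
\end{enumerate}

Boundary vectors descend to $Q$, where they form a Borel subset $B\subset H^+$. Its projection $Z\subset Q$ is the union of the incomplete leaves of $H^-$, and is invariant under the flow. We use the same letters for the preimages over $\tQ$.

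The key observation is that a boundary line persists along a whole ray in the other foliation.

\begin{lemma}\label{lem:ray}
Let $\eta$ be a boundary vector at $x$. For every $s\in\RR$ the point $x_s=\exp_x\big((1-e^s)\eta\big)$ is defined, and $e^s\eta$ is a boundary vector at $x_s$.
\end{lemma}

\begin{proof}
Let $x$ lie over $(v,p)$ and put $b=v+\eta$, so that $p(b)=1$. The point $x_s$ should lie over $(b+e^s(v-b),p)$. It is enough to prove the statement for $s$ in an interval about $0$ that does not depend on $(x,\eta)$, since we can then iterate. So let $|\tau|\le r^2/2$, and put
\[v^\tau=\frac{v+\tau b}{1+\tau}=b+\frac{v-b}{1+\tau}.\]

Choose $p_1$ on the boundary line, and let $p_u=(1-u)p+up_1$ for $0\le u<1$. The geodesic $y_u$ over $(v,p_u)$ that starts at $x$ leaves every compact subset of $\tQ$ as $u\to1$. We have $p_u(b)=1-u$, and
\[\eta_u=\frac b{1-u}-v\]
is a boundary vector at $y_u$. Put $\sigma_u=\tau(1-u)/(1+\tau(1-u))$. Then $|\sigma_u|\leq r^2$, so $|\sigma_u\eta_u|\le r$ by (B1). The path $\exp_{y_u}(\sigma_u\eta_u)$ is therefore defined, and it stays within distance $1$ of $y_u$. It lies over
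\[\Big(\frac{v^\tau}{p_u(v^\tau)},\ p_u\Big).\]

Apply the flow for the bounded time $\log p_u(v^\tau)$. This gives a path in a single leaf of $H^-$, lying over $(v^\tau,\ p_u/p_u(v^\tau))$. It starts at $\exp_x(\sigma_0\eta)$ and leaves every compact set. Hence $p_1/p_1(v^\tau)$ is a boundary point of that leaf.

As $p_1$ varies, these points fill the line $\{p':p'(v^\tau)=1,\ p'(b)=0\}$. So $b-v^\tau=\eta/(1+\tau)$ is a boundary vector at $\exp_x(\sigma_0\eta)$, as required.
\end{proof}

We obtain a flow $R_s(x,\eta)=(x_s,e^s\eta)$ on $B$. We call the curve $\{x_s\}$ the \emph{ray} of $\eta$. It lies in $Z$ and in one leaf of $H^+$, and it develops onto the open half-line from $b$ through $v$. The point $b$ is its \emph{tip}, which need not belong to the leaf. Lemmas \ref{lem:convex} and \ref{lem:ray}, together with (B2), give the following rule.
\begin{enumerate}
\item[(N)] If two rays in one leaf of $H^+$ in $\tQ$ have intersecting developments, then they lie on the same line. If they also point the same way, they coincide.
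\end{enumerate}

To compare rays in different leaves, let $\mathbb S^2$ be the sphere of half-lines $[v]$ in $\RR^3$. Let $C(\eta)\subset\mathbb S^2$ be the open half great circle from $[b]$ through $[v]$ to $[-b]$. Moving $x$ along $H^-$ or along the flow changes $b$ and $v$ only by positive factors, so it does not change $C(\eta)$. In the leaf over $p$, the ray is the part of $C(\eta)$ on which $p>0$.

A \emph{box} is an open subset of $\tQ$ that develops diffeomorphically onto
\[\{(v/p(v),p)\ :\ [v]\in\Delta,\ p\in P\}.\]
Here $\Delta\subset\mathbb S^2$ is a small disc, $P\subset\RR^{3*}$ is a small ball, and $p(v)>0$ on $\Delta\times P$. We identify the box with $\Delta\times P$. Each slice $\Delta\times\{p\}$ lies in a leaf of $H^+$. The set $Z$ meets the box in a product $E\times P$, and the half-circles attached to a point of $E$ do not depend on $p\in P$.

\subsection{The rays fill a null set}\label{sec:null}

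\begin{lemma}\label{lem:null}
The set $Z$ is null. Dually, almost every point lies on a complete leaf of $H^+$.
\end{lemma}

\begin{proof}
For a Borel set $A\subset B$, let $\mu(A)$ be the integral over $Q$ of the number of elements of $A$ in each fibre. By (B2), $\mu(B)$ is finite. We claim that
\begin{equation}\label{eq:expand}
\mu(R_sA)\geq e^s\mu(A)\qquad\text{for } s\geq0 .
\end{equation}
Taking $A=B$ then gives $\mu(B)=0$.

The map $R_s$ is injective and preserves each leaf of $H^+$, and $\vol=\exd^3p\wedge\nu^+$. We may cut $A$ into countably many pieces and lift them to boxes. By Fubini's theorem, it is then enough to prove \eqref{eq:expand} for areas in one leaf of $\tQ$.

After a further countable decomposition, there are affine coordinates $(u,y)$ on the plane and $\varepsilon>0$ with the following properties. The set $A$ lies over $\{u>0\}$. Its rays point in the direction of increasing $u$, and their tips lie in $\{u<-\varepsilon\}$.

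By (N), such a ray is determined by its intercept $y$ on the line $u=0$. Let $\theta(y)$ be its slope. The rays do not cross in $\{u\geq-\varepsilon\}$, so
\[0\le\theta(y')-\theta(y)\le(y'-y)/\varepsilon\qquad\text{for } y<y'.\]
Extend $\theta$ to a non-decreasing Lipschitz function on $\RR$. In terms of $u$ and the intercept $y$, the area element on $\{u>0\}$ is $(1+u\theta'(y))\,\exd u\,\exd y$. Its density is non-decreasing in $u$. The map $R_s$ preserves $y$, increases $u$, and multiplies $\exd u$ by $e^s$. This proves \eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:closure}
The closure $\overline Z$ is null.
\end{lemma}

\begin{proof}
Take a box $\Delta\times P$, which $Z$ meets in $E\times P$. By Lemma \ref{lem:null} it is enough to show that $\overline E\setminus E$ is null in $\Delta$. Fix $p_0\in P$, and view $\Delta$ as a subset of the affine plane $p_0=1$.

Choose finitely many affine coordinate systems $(u,y)$ such that, in at least one of them, any given ray points in the direction of increasing $u$ and has slope in $[-1,1]$. Fix one system. Let $F$ be the closure in $\Delta$ of the set of points of $E$ that lie on such a ray. We must show that $F\setminus E$ is null.

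For $z\in F$, choose a limit $\theta(z)$ of the slopes of these rays at points tending to $z$. On the intersection of $F$ with a line $u=\mathrm{const}$, the function $\theta$ is non-decreasing in $y$. Otherwise two of the approximating rays would cross, contrary to (N). A monotone function has a finite derivative almost everywhere.

Suppose that $F\setminus E$ has positive measure. By Fubini's theorem there are then a point $z\in F\setminus E$, a constant $c_0$, and points $z_k\in F\setminus\{z\}$ on the same line $u=\mathrm{const}$ as $z$, such that
\[z_k\to z,\qquad |\theta(z_k)-\theta(z)|\le c_0\,|y(z_k)-y(z)| .\]
Approximate $z$ and $z_k$ closely enough by points of $E$. We obtain two sequences of rays, through points $a_k\to z$ and $a'_k\to z$, with slopes tending to $\theta(z)$. For each $k$, the two lines containing these rays do not meet in the fixed slab $|u-u(z)|<1/(c_0+1)$.

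Let $C_k$ and $C'_k$ be the corresponding half-circles. Their great circles are distinct, and they meet in a pair of antipodal points that stays away from $\pm z$. Since $z\notin E$, property (B3) shows that the tips of both rays tend to $z$. So $C_k$ and $C_k'$ converge to the same half-circle from $z$ to $-z$. For large $k$ they therefore have a common point $c_k$. After passing to a subsequence, $c_k\to c\neq\pm z$.

Choose $p_1\in\RR^{3*}$ with $p_1(z)=1$ and $p_1(c)>0$. The $H^-$-leaf through $(z,p_0)$ is complete, so the segment from $p_0$ to $p_1$ lifts to it. Hence $\Delta'\times[p_0,p_1]$ lifts to $\tQ$, for some small disc $\Delta'$ about $z$. For large $k$, the points $(a_k,p_1)$ and $(a_k',p_1)$ of this lift lie in one leaf of $H^+$. They have rays $C_k\cap\{p_1>0\}$ and $C'_k\cap\{p_1>0\}$. These rays meet at $c_k$ and lie on different lines, which contradicts (N).
\end{proof}

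\subsection{Completeness}\label{sec:complete}

We now use the recurrence of the Reeb flow.

\begin{lemma}\label{lem:one}
In every box, the set $E$ is contained in a single great circle. Consequently $Z\subset Q$ has finite 4-dimensional Hausdorff measure.
\end{lemma}

\begin{proof}
For $x\in Q$, let
\[S_x=\{e\in H^+_x\ :\ |\exd\varphi_{-t}e|\to0\text{ as }t\to\infty\}.\]
Call $x$, and its lifts to $\tQ$, \emph{good} if the following hold: $S_x\neq0$, the $H^+$-leaf through $x$ is complete, $x\notin\overline Z$, and $\varphi_{-t_k}(x)\to x$ for some $t_k\to\infty$. Almost every point is good. Indeed, the first condition follows from \eqref{eq:area} and Oseledets' theorem, the next two from Lemmas \ref{lem:null} and \ref{lem:closure}, and the last from Poincar\'e recurrence.

Let $x$ be good, let $e\in S_x$, and put $y=\exp_x(e)$. The flow is affine on leaves, so $\varphi_{-t}(y)=\exp(\exd\varphi_{-t}e)$. Thus the backward orbits of $x$ and $y$ are asymptotic. This has two consequences. First, $S_y$ is the parallel translate of $S_x$. Second, $y\notin\overline Z$, because $\overline Z$ is closed and invariant while $x$ is recurrent and lies outside it.

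Now take a box with $E\ne\emptyset$. For almost every $p\in P$, almost every point of $\Delta\times\{p\}$ is good. Fix such a $p$. Its leaf is a full plane that meets $Z$, so $S_x$ is one-dimensional at each good point $x$ of the slice. Any two of the lines $\exp_x(S_x)$ are equal or disjoint, so they are all parallel.

Among the lines in this direction that meet $\Delta$, almost every one contains a good point, and therefore misses $Z$. It follows that every ray through a point of $E$ is parallel to these lines.

Suppose that two half-circles attached to points of $E$ lie on distinct great circles, which meet at $\pm c$. Their rays are parallel in the plane $p=1$ only if $p(c)=0$. This cannot hold for almost every $p\in P$. So all the half-circles lie on one great circle, which contains $E$.

Finally, $Q$ is covered by the images of finitely many relatively compact sub-boxes. In each of them $Z$ lies in a compact piece of a smooth hypersurface.
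\end{proof}

\begin{proposition}\label{prop:complete}
All leaves of $H^-$ and of $H^+$ are complete.
\end{proposition}

\begin{proof}
By duality it is enough to show that $Z$ is empty. Otherwise, choose a box, a point $[v]\in E$, and a half-circle through $[v]$ that starts at $[b]$. For $p\in P$, the point $x_p$ of the box over $(v/p(v),p)$ has the boundary vector
\[\eta_p=\frac b{p(b)}-\frac v{p(v)} .\]
The point $T(p)=\exp_{x_p}(\eta_p)$ is defined for $p$ in an open subset of $P$. This subset is non-empty, because almost every leaf of $H^+$ is complete. The map $T$ is an immersion, since $p$ is one of its components. Choose a ball $P'\subset P$ on which $T$ is defined and is injective as a map into $Q$.

Consider the map into the set of boundary vectors over $Q$,
\[\Phi\colon P'\times[0,\infty)\to B,\qquad \Phi(p,s)=R_s(x_p,\eta_p).\]
The exponential of the vector $\Phi(p,s)$ is the tip $T(p)$, which determines $p$. The velocity with which this geodesic arrives at $T(p)$ then determines $s$. So $\Phi$ is injective. By (B2), its projection $\phi\colon P'\times[0,\infty)\to Z$ is at most two-to-one.

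The map $\phi$ is smooth. Let $n\in H^+$ be a unit vector orthogonal to $\partial_s\phi$. Since $\vol=\exd^3p\wedge\nu^+$,
\[\big|\vol(\partial_{p_1}\phi,\partial_{p_2}\phi,\partial_{p_3}\phi,\partial_s\phi,n)\big|=|\nu^+(\partial_s\phi,n)|=|\partial_s\phi| .\]
The 4-dimensional Jacobian of $\phi$ is therefore at least $c_1|\partial_s\phi|$, for a constant $c_1>0$.

Each curve $s\mapsto\phi(p,s)$ has infinite length. Otherwise its lift would converge in $\tQ$, whereas its development tends to infinity. By the area formula, the 4-dimensional Hausdorff measure of $Z$ is at least
\[\frac{c_1}2\int_{P'}\int_0^\infty|\partial_s\phi|\,\exd s\,\exd^3p=\infty .\]
This contradicts Lemma \ref{lem:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $(v,p)\in X$, and let $U=\{(v',p')\in X:p(v')>0\}$. This is a connected neighbourhood of $(v,p)$. Each of its points is reached by a path
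\[(v,p)\ \longrightarrow\ \Big(\frac{v'}{p(v')},\,p\Big)\ \longrightarrow\ \Big(v',\,\frac p{p(v')}\Big)\ \longrightarrow\ (v',p'),\]
made of an $H^+$-geodesic, an orbit segment and an $H^-$-geodesic.

The flow is complete, and so are the leaves by Proposition \ref{prop:complete}. Hence these paths lift to $\tQ$ from either end. Lifting them forwards gives a smooth section of $\dev$ over $U$ through each point of $\dev^{-1}(v,p)$. Lifting them backwards shows that these sections cover $\dev^{-1}(U)$. So $\dev$ is a covering map.

The space $X$ is an affine bundle over $\RR^3\setminus\{0\}$, so it is simply connected and $\dev$ is a diffeomorphism. The holonomy group is thus a discrete subgroup of $\SL_3(\RR)$ that acts properly discontinuously and cocompactly on $\SL_3(\RR)/\SL_2(\RR)$. By Benoist's theorem \cite{Benoist}, there is no such subgroup.
\end{proof}

\section{Closed twistor distributions}\label{sec:end}

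We now combine the two preceding sections.

\begin{theorem}\label{thm:main}
Every closed unimodular para-Sasaki-Einstein 5-manifold is isomorphic to the unit tangent bundle of a closed oriented hyperbolic 3-manifold, with its standard structure. The 3-manifold is unique up to orientation-preserving isometry.
\end{theorem}

\begin{proof}
Consider the three cases of Proposition \ref{prop:tri}. In case (1) the manifold is locally modelled on $X$, by \S\ref{sec:models}, and this is excluded by Theorem \ref{thm:flat}. Case (2) is excluded by Proposition \ref{prop:noD}. In case (3) we apply Proposition \ref{prop:hyp}.
\end{proof}

By the main theorem of \cite[\S4.2]{BMN}, the twistor distribution $\cD$ is $(2,3,5)$ and its Cartan quartic is a non-zero multiple of $W$. This gives the following.

\begin{corollary}
On a closed unimodular para-Sasaki-Einstein 5-manifold, the twistor distribution is locally homogeneous, and its Cartan quartic has two complex conjugate double roots at every point. No other root type occurs, even at a single point.
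\end{corollary}

\begin{remark}
A $(2,3,5)$-distribution determines a conformal structure of signature $(3,2)$, see \cite{Nurowski}. Suppose that the distribution is oriented, and that this conformal class contains an Einstein metric whose parallel tractor has stabilizer $\SL_3(\RR)\subset\mathbf G_2^*$. The metric is then para-Sasaki-Einstein \cite{SW}. Its cone has holonomy in $\SL_3(\RR)$, and the parallel volume forms of the cone provide $\nu^\pm$. So Theorem \ref{thm:main} also determines the closed manifolds with such a distribution.
\end{remark}

Finally we drop the forms $\nu^\pm$. Up to constant rescaling, a general para-Sasaki-Einstein structure consists of a contact form $\lambda$ and a splitting $\Ker\lambda=H^+\oplus H^-$ that is invariant under the Reeb flow, such that the local leaf spaces are pKE with non-zero scalar curvature. We scale $\lambda$ so that $\Psi_2'=1$.

\begin{corollary}
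A closed para-Sasaki-Einstein 5-manifold with first Betti number zero has a cover of degree at most two that is the unit tangent bundle of a closed hyperbolic 3-manifold. In particular, every closed para-Sasaki-Einstein 5-manifold has infinite fundamental group.
\end{corollary}

\begin{proof}
The manifold is locally isomorphic to $\mathcal Q$, so forms $\nu^\pm$ as in Definition \ref{def:pse} exist locally. Any other choice is $(f\nu^+,f^{-1}\nu^-)$, where $\exd f\wedge\nu^+=\exd f\wedge\nu^-=0$. Thus $f$ is locally constant, and the monodromy of these forms is a homomorphism $\pi_1(Q)\to\RR^*$. If the first Betti number is zero, it takes values in $\{\pm1\}$. Theorem \ref{thm:main} then applies to a cover of degree at most two.
\end{proof}

\begin{remark}
Our results do not cover para-Sasaki-Einstein structures for which this monodromy is infinite. Examples are obtained from a standard structure by adding a small closed non-exact 1-form to $\lambda$, which changes the time of the geodesic flow. For such structures \eqref{eq:area} holds only locally and the twistor distribution is not globally defined. We do not know whether all of them are time changes of geodesic flows, up to finite covers.
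\end{remark}

\end{document}
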